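\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}

\title{Non-existence of tame first integrals for the Mixmaster universe via blowing-up of the singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has long been debated whether the Mixmaster universe is integrable.
We prove that it has no first integral in closed form on its physical phase space:
every first integral which is definable in an o-minimal structure is constant on an open dense set.
This holds for the vacuum Bianchi models of types VIII and IX.
In particular, no non-constant first integral is algebraic, or meromorphic at the singularity.
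The proof blows up the singularity and finds, in the closure of a level set, the graph of a function with infinitely many points of non-differentiability.
We also explain why tameness cannot be replaced by real analyticity, and compare the result with the earlier non-integrability theorems.
\end{abstract}

\section{INTRODUCTION}

Let $\omega^1,\omega^2,\omega^3$ be left-invariant one-forms on a three-dimensional Lie group with
$d\omega^m=\varepsilon_m\,\omega^{m'}\wedge\omega^{m''}$, where $(m,m',m'')$ is a cyclic permutation of $(1,2,3)$.
The signs $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,1,1)$ give Bianchi type IX, the Mixmaster universe, and $(-1,1,1)$ give type VIII.
For the metric
\[ -|x_1x_2x_3|\,d\tau^2+\sum_{m=1}^3|x_m|\,(\omega^m)^2\qquad(\operatorname{sgn}x_m=\varepsilon_m), \]
the vacuum Einstein equations are \cite{BKL}
\begin{equation}\label{ode}
\dot x_m=-v_mx_m,\qquad \dot v_m=x_m^2-(x_{m'}-x_{m''})^2\qquad(m=1,2,3),
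\end{equation}
together with the constraint $Q(v)=W(x)$, where
\[ Q(v)=v_1v_2+v_2v_3+v_3v_1,\qquad W(x)=x_1^2+x_2^2+x_3^2-2(x_1x_2+x_2x_3+x_3x_1). \]
This is the zero energy level of a Hamiltonian system with three degrees of freedom.
The \emph{phase space} is
\[ X=\{(x,v)\in\R^6\mid \operatorname{sgn}x_m=\varepsilon_m,\ Q(v)=W(x)\}. \]
In type VIII this set has two components, exchanged by time reversal, and we keep the one where $v_1+v_2+v_3>0$.
In both types $X$ is an analytic manifold of dimension 5.
A subset of $X$ is \emph{invariant} if it is a union of orbits.
A \emph{first integral} is a real function on an open dense subset of $X$ which has the same value at any two points of its domain on the same orbit.
We do not require continuity.

The integrability of \eqref{ode} has been discussed for more than thirty years.
Belinskii, Khalatnikov \& Lifshitz \cite{BKL} and Misner \cite{Misner1} found that the solutions oscillate irregularly near the singularity.
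Contopoulos, Grammaticos \& Ramani \cite{CGR} nevertheless suggested integrability on the basis of the Painlev\'e test.
Evidence against it was given in \cite{LMC,CRR,CL}.
Morales-Ruiz \& Ramis \cite{MR} then proved by differential Galois theory that the type IX Hamiltonian is not completely integrable by rational functions; see \cite{MSS} for type VIII and \cite{LV} for analytic integrals on $\R^6$.
These theorems concern the six-dimensional system, and do not exclude a function which is conserved only on $X$.
On the constraint surface, Maciejewski \& Szyd{\l}owski \cite{MS} excluded analytic integrals of a reduced polynomial system.
In the opposite direction, the model has been shown to be integrable in a local sense \cite{CS} and by means of non-local charges \cite{DTC}.

Our purpose is to decide whether a conserved quantity on $X$ can be written down.
To give this a precise and generous meaning we use o-minimal structures, as Taimanov \cite{Taimanov} did for geodesic flows.
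An \emph{o-minimal structure} is a collection of subsets of the spaces $\R^n$, called \emph{definable}, with the following properties.
It contains the semialgebraic sets, it is closed under Boolean operations, products and projections, and its subsets of $\R$ are finite unions of points and intervals.
A function is definable if its graph is.
There is one such structure which contains all functions obtained by composing real algebraic functions, $\exp$, $\log$, analytic functions restricted to compact boxes, and primitives of continuous one-variable functions already obtained \cite{DM,Speissegger}.

\begin{theorem}\label{main}
Consider type VIII or type IX, and fix any o-minimal structure.
\begin{enumerate}
\item If $U\subset X$ is definable and invariant, then $U$ or $X\setminus U$ is nowhere dense.
\item Every definable first integral is constant on an open dense subset of $X$.
\end{enumerate}
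\end{theorem}

\begin{remark}\label{rem:exp}
Every o-minimal structure is contained in one in which $\exp$ is definable \cite{Speissegger}, so we always assume that $\exp$ is definable.
The theorem is therefore unchanged if one uses the variables of Misner or the expansion-normalized variables together with the Hubble scalar.
\end{remark}

\begin{remark}
Some hypothesis of tameness is necessary.
There are real-analytic first integrals on $X$ which separate all the orbits (Theorem \ref{th:analytic}).
\end{remark}

Section 2 introduces coordinates which blow up the singularity and describes the flow in them.
Theorem \ref{main} is proved in Section 3.
Section 4 applies it to algebraic, meromorphic and analytic first integrals.
Section 5 compares the result and the method with earlier work.

\section{BLOWING-UP OF THE SINGULARITY}

\paragraph{Basic identities}
Put
\[ \ell_m=-\log|x_m|,\quad p_m=v_{m'}+v_{m''},\quad \Lambda=\sum_m\ell_m,\quad s=\sum_m v_m,\quad \xi=v-\frac s3(1,1,1). \]
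Then $(\ell,p)$ are canonical coordinates for the Hamiltonian $Q-W$, and on $X$ we have
\begin{gather}
\dot\ell_m=v_m,\qquad \dot p_m=2x_m(x_{m'}+x_{m''}-x_m),\qquad p_{m'}p_{m''}=v_m^2+W, \label{id1}\\
\dot\Lambda=s,\qquad \dot s=-W,\qquad \frac{s^2}{3}=\frac{|\xi|^2}{2}+W. \label{id2}
\end{gather}
If the indices are arranged so that $|x_1|\ge|x_2|\ge|x_3|$, then
\begin{equation}\label{Wlow}
W\ge(|x_1|-|x_2|-|x_3|)^2-4|x_2x_3|,\qquad |x_2x_3|\le e^{-2\Lambda/3},\qquad |x_3|\le e^{-\Lambda/3}.
\end{equation}
In particular $W\ge-4e^{-2\Lambda/3}$.

Let $X^+=X\cap\{s>0\}$, the set where the volume $e^{-\Lambda/2}$ decreases.
Every orbit meets $X^+$.
In type VIII this holds by definition.
In type IX it is the theorem of Lin \& Wald \cite{LW}, by which every vacuum solution has a moment of maximal volume and then recollapses.

\begin{lemma}\label{lem:global}
Along the forward orbit of a point of $X^+$, the function $se^{\Lambda/3}$ is non-decreasing, $s$ is positive and bounded, and $\Lambda\to\infty$.
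\end{lemma}

\begin{proof}
By \eqref{id2} the derivative of $se^{\Lambda/3}$ is $e^{\Lambda/3}|\xi|^2/2$, so $s$ stays positive.
Since $d(s^2)/d\Lambda=-2W\le8e^{-2\Lambda/3}$, the function $s$ is bounded, and then so is $\xi$.
If $\Lambda$ were bounded, $s$ would be bounded away from zero and the forward time of existence would be finite.
Then $(\ell,v)$ would stay in a compact set, which is impossible.
\end{proof}

\paragraph{The coordinates}
We say that a point of $X$ has \emph{ordering} $(i,j,k)$ if all $\ell_m$ are positive and
$v_i<0<v_i+v_j<v_i+v_k$.
At such a point we define
\begin{gather*}
a=\sqrt{p_j},\qquad b=\sqrt{p_k},\qquad \kappa=ab,\qquad N=N(a,b)=\tfrac12(a^2+ab+b^2),\\
P=(a+b)\ell_i+a\ell_j,\qquad R=(a+b)\ell_i+b\ell_k,\\
t=a\ell_i,\qquad u=a/b,\qquad \rho=R/P,\qquad K=aP+bR.
\end{gather*}
These functions are definable, and $u>1$ is the usual Kasner parameter.
The map
\[ \Phi=(t,u,\rho,K,b) \]
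blows up the singular point $(x,v)=0$ into the boundary $b=0$.
Indeed, let $(t,u,\rho,K)$ vary in a small box in $(0,\infty)\times(1,\infty)\times(0,\infty)^2$ and let $b>0$ be small.
Then $\Phi$ has the following continuous inverse for each ordering:
\begin{equation}\label{inverse}
\begin{gathered}
a=ub,\quad P=\frac{K}{a+b\rho},\quad \ell_i=\frac ta,\quad \ell_j=\frac{P-(a+b)\ell_i}{a},\quad \ell_k=\frac{\rho P-(a+b)\ell_i}{b},\\
v_i=-\sqrt{a^2b^2-W(x)},\qquad v_j=b^2-v_i,\qquad v_k=a^2-v_i.
\end{gathered}
\end{equation}
Here $W(x)$ is exponentially small in $1/b$.

\paragraph{One bounce}
For $H\ge2$, a point with ordering $(i,j,k)$ is called an \emph{$H$-entry point} if $a\le1$ and
\[ 1+\frac1H\le u\le H,\qquad |u-2|\ge\frac1H,\qquad \frac1{3a}\le\ell_i\le\frac H{a^2},\qquad \frac1{Ha^2}\le\ell_j,\ell_k\le\frac H{a^2}. \]
At such a point $P\asymp R\asymp1/a$.
Here and below, implied constants may depend on $H$.
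The symbol $\E$ denotes any quantity which is $O(e^{-c/a})$ for some $c=c(H)>0$.
It absorbs powers of $1/a$.

\begin{lemma}\label{lem:bounce}
Let $z$ be an $H$-entry point with ordering $(i,j,k)$ and with $a$ small enough in terms of $H$.
Let $a,b,P,R,\kappa,u$ denote the values at $z$, and put $D=\log2\kappa$.
The forward orbit of $z$ reaches $\ell_j=1/a$ for the first time at a time $\tau_1\asymp a^{-4}$, and $|x|+|v|=O(a^2)$ until then.
The point $z'$ reached depends continuously on $z$.
If $u>2$, it has ordering $(j,i,k)$ and
\[ (a',b',P',R')=\bigl(a-b,\ b,\ P+2bD,\ P+R+2(a+b)D\bigr)+\E. \]
If $u<2$, it has ordering $(j,k,i)$ and
\[ (a',b',P',R')=\bigl(b,\ a-b,\ P+R+2(a+b)D,\ P+2bD\bigr)+\E. \]
Moreover, fix $t_*\in(0,1/4]$ and let the constants depend also on $t_*$.
Then between $z$ and $z'$ there is a point with ordering $(i,j,k)$ and $t=t_*$, at which $a,b,P,R$ differ from their values at $z$ by $\E$.
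\end{lemma}

\begin{proof}
We work on the largest interval starting at $\tau=0$ on which $\tau<a^{-5}$, $|x_i|<1$ and $\ell_j,\ell_k>1/a$.
There $x_j$ and $x_k$ are $\E$, so \eqref{ode} and \eqref{id1} give
\begin{equation}\label{toda}
p_j=a^2+\E,\quad p_k=b^2+\E,\quad v_i^2+x_i^2=\kappa^2+\E,\quad \dot v_i=\kappa^2-v_i^2+\E.
\end{equation}
Hence $|x|+|v|=O(a^2)$, and $v_i$ vanishes at most once, passing from negative to positive values.

Put $h=\ell_i+\log(\kappa+|v_i|)$.
By \eqref{toda} we have $\dot h=\kappa\operatorname{sgn}v_i+\E$ where $v_i\ne0$.
Also $h\ge\log(\kappa/|x_i|)\ge-|\E|$ everywhere, and $h=\E$ where $v_i=0$.
With $\theta=\kappa\tau-h(0)$ it follows that $h=|\theta|+\E$, and that $v_i$ has the sign of $\theta$ unless $\theta=\E$.
In particular $\ell_i=|\theta|+O(|\log a|)$.
Wherever $a\ell_i$ is at least a fixed positive constant, $x_i=\E$, and so
\begin{equation}\label{far}
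|v_i|=\kappa+\E,\qquad \ell_i=|\theta|-D+\E.
\end{equation}
This applies at $\tau=0$.
The derivatives of $\ell_i+\ell_j$ and $\ell_i+\ell_k$ are $p_k$ and $p_j$.
Integrating them we obtain
\begin{equation}\label{lin}
a(\ell_i+\ell_j)=P+bD+b\theta+\E,\qquad b(\ell_i+\ell_k)=R+aD+a\theta+\E.
\end{equation}
Consequently
\[ a\ell_j=P+b\theta-a|\theta|+O(1),\qquad b\ell_k=R+a\theta-b|\theta|+O(1). \]
The main term for $b\ell_k$ increases with $\theta$, so $\ell_k$ stays at least of order $a^{-2}$.
The main term for $a\ell_j$ increases for $\theta<0$ and has slope $-(a-b)$ for $\theta>0$.
Therefore our interval ends because $\ell_j$ reaches $1/a$.
This happens when $\theta=(P+O(1))/(a-b)\asymp a^{-2}$, that is, at a time $\tau_1\asymp a^{-4}$.

At that time \eqref{far} applies, and
\[ (v_i,v_j,v_k)=\bigl(ab,\ -b(a-b),\ a(a-b)\bigr)+\E,\qquad p_i=(a-b)^2+\E. \]
This gives the ordering of $z'$ and the values of $a',b'$.
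Since $v_j<0$, the crossing is transversal and $z'$ is continuous in $z$.
By \eqref{far} and \eqref{lin},
\[ a\ell_j+(a-b)\ell_i=P+2bD+\E,\qquad a\ell_j+b\ell_k=P+R+2(a+b)D+\E. \]
Up to $\E$, the left-hand sides are $P',R'$ if $u>2$, and $R',P'$ if $u<2$.

Finally, $\sqrt{p_j}\,\ell_i$ is at least $1/3$ at $\tau=0$ and is $O(a|\log a|)$ when $v_i=0$.
So it equals $t_*$ at some earlier time.
There $\theta=-\ell_i-D+\E$, and \eqref{lin} gives the last assertion.
\end{proof}

Define
\[ f(u)=\begin{cases}u-1&(u>2)\\ 1/(u-1)&(1<u<2),\end{cases}\qquad g(\rho)=\frac1{1+\rho}. \]
Lemma \ref{lem:bounce} gives
\begin{equation}\label{step1}
u'=f(u)+\E,\qquad \rho'=\begin{cases}1+\rho+O(a)&(u>2)\\ g(\rho)+O(a)&(u<2),\end{cases}
\end{equation}
and, in both cases,
\begin{equation}\label{step2}
K'=K+4\kappa\log2\kappa+\E,\qquad N'=N-\kappa+\E.
\end{equation}

\paragraph{Infinitely many bounces}
A \emph{chain} is a sequence $\Delta_0,\Delta_1,\dots$ of non-degenerate compact intervals in $(1,2)\cup(2,\infty)$, taken from a finite list, such that $\Delta_{n+1}$ lies in the interior of $f(\Delta_n)$.

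\begin{lemma}\label{lem:shadow}
Given a chain and $H_0\ge2$, there is $a_*>0$ with the following property.
Take a continuous arc of $H_0$-entry points, with a common ordering and with $a\le a_*$, on which $u$ takes every value in $\Delta_0$.
Then the arc contains a point $z_0$ such that the points $z_{n+1}=z_n'$ are all defined and $u_n\in\Delta_n$.
They are $H$-entry points for one $H$, and $a_{n+1}\le\vartheta a_n$ for one $\vartheta<1$.
The sequence $K_n$ has a limit $K_\infty>0$, and the orbit of $z_0$ converges to the origin of $\R^6$.
\end{lemma}

\begin{proof}
Choose $M\ge2$ such that $u\le M$ on every $\Delta_n$, and $K,\rho\in[1/M,M]$ at all $H_0$-entry points.
By the first line of \eqref{inverse} there is $H\ge H_0$ such that a point with small $a$ is an $H$-entry point whenever
\begin{equation}\label{box}
u\in\bigcup_n\Delta_n,\qquad \frac13\le t\le1,\qquad \frac1{2M}\le K\le2M,\qquad \frac1{3M+2}\le\rho\le3M.
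\end{equation}
Suppose that $z_0$ is on the arc, that $z_0,\dots,z_n$ are $H$-entry points, and that $u_\nu\in\Delta_\nu$ for $\nu\le n+1$.
We claim that $z_{n+1}$ satisfies \eqref{box}.

We have $t_{\nu+1}=a_{\nu+1}/a_\nu=\max(1-1/u_\nu,1/u_\nu)+\E$.
This lies in $[1/3,\vartheta]$ for some $\vartheta<1$ depending only on the chain.
Hence $\sum_\nu a_\nu=O(a_0)$, and $K_{n+1}=K_0+O(a_0)$ by \eqref{step2}.
By \eqref{step1}, the sum $u+\rho$ changes by $O(a_\nu)$ in a step with $u_\nu>2$, and it is at most $M+1+O(a_\nu)$ after a step with $u_\nu<2$.
Thus $\rho_\nu\le2M+O(a_0)$ for $\nu\le n+1$.
Then \eqref{step1} gives $\rho_{n+1}\ge1/(3M+1)-O(a_0)$.
This proves the claim if $a_*$ is small.

Now suppose that $z_n$ is defined and continuous on a compact subarc, which $u_n$ maps onto $\Delta_n$.
On this subarc $u_{n+1}=f(u_n)+\E$ is continuous, so its range contains $\Delta_{n+1}$.
Hence a smaller compact subarc is mapped onto $\Delta_{n+1}$.
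Any $z_0$ in the intersection of these nested subarcs has the required itinerary.
The last assertions follow from \eqref{step2} and Lemma \ref{lem:bounce}.
\end{proof}

\section{PROOF OF THEOREM 1}

We use the following facts about definable sets \cite{Dries,DM}.
\begin{enumerate}
\item[(O1)] A definable subset of an $n$-dimensional definable manifold has empty interior if and only if its dimension is less than $n$. It is then nowhere dense and of measure zero. The boundary of a definable set has empty interior.
\item[(O2)] Definable maps do not increase dimension, and $\dim(\overline A\setminus A)<\dim A$ for non-empty $A$.
\item[(O3)] If $A\subset\R\times\R^n$ has dimension at most $d$, then all but finitely many of its fibres over $\R$ have dimension at most $d-1$.
\item[(O4)] A definable function on an open set is continuous on a dense open subset. If $\Gamma\subset\R^2$ has dimension at most 1, then a finite set divides $\R$ into intervals over each of which $\Gamma$ is a finite union of disjoint graphs of $C^1$ functions.
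\end{enumerate}

\paragraph{A function which is not tame}
Let $I_1=[1.3,1.8]$ and $I_2=[2.25,2.85]$.
The interior of $f(I_1)$ contains $I_1\cup I_2$, and the interior of $f(I_2)$ contains $I_1$.
A word in the symbols $1,2$ is \emph{admissible} if it does not contain $22$.
The inverse branches of $f$ are
\[ \psi_1(u)=1+1/u,\qquad \psi_2(u)=u+1. \]
The first contracts $[1.25,\infty)$ by the factor $0.64$, and the second is an isometry.
So each infinite admissible word is the itinerary of exactly one point of the Cantor set
\[ \CC=\{u\mid f^n(u)\in I_1\cup I_2\text{ for all }n\ge0\}. \]

Let $T(a,b)=(\max(a-b,b),\min(a-b,b))$ be the subtractive Euclidean algorithm.
For $a/b\in\CC$ let $\kappa_n$ be the product of the two entries of $T^n(a,b)$, and put
\[ S(a,b)=\sum_{n=0}^\infty\kappa_n\log\kappa_n,\qquad B(u)=S(u,1). \]
The first entry of $T^n(a,b)$ is at most $0.8^na$, so $B$ is continuous on $\CC$.
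Since $N(a,b)-N(T(a,b))=ab$, we have $\sum_n\kappa_n=N(a,b)$.
Therefore
\begin{equation}\label{Seq}
\begin{aligned}
S(a,b)&=ab\log ab+S(T(a,b)),\\
S(\lambda a,\lambda b)&=\lambda^2S(a,b)+2N(\lambda a,\lambda b)\log\lambda\qquad(\lambda>0).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:B}
The graph of $B$ is not contained in a definable subset of $\R^2$ of dimension at most 1.
\end{lemma}

\begin{proof}
Derivatives of $B$ are taken along $\CC$.
The point $w=1+\sqrt3\in\CC$ has the periodic itinerary $211\,211\dots$.
For $u$ near $w$, the algorithm sends $(u,1)$ successively to $(u-1,1)$, $(1,u-2)$ and $(u-2,3-u)$.
So \eqref{Seq} gives, for $u\in\CC$ near $w$,
\begin{equation}\label{Beq}
B(u)=B_0(u)+(3-u)^2B\Bigl(\frac{u-2}{3-u}\Bigr),
\end{equation}
where
\[ B_0(u)=u\log u+(u-1)\log(u-1)+(u-2)\log(u-2)+(u^2-5u+7)\log(3-u). \]
The map $(u-2)/(3-u)$ fixes $w$ and has derivative $(3-u)^{-2}$.
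Put $\delta=3-w=2-\sqrt3$.
Then $B(w)=B_0(w)/(1-\delta^2)$.

Suppose that $B'(w)$ exists.
It cancels from the derivative of \eqref{Beq}, and there remains
\[ B_0'(w)=2\delta B(w)=B_0(w)/\sqrt3. \]
But $w^2-5w+7=3\delta$ and $2w-5=\sqrt3\,\delta$, so that
\[ B_0'(w)-\frac{B_0(w)}{\sqrt3}=\sum_{n=0}^2\Bigl(1-\frac{w-n}{\sqrt3}\Bigr)\log(w-n)=-\frac{\log(2+\sqrt3)}{\sqrt3}\ne0. \]
Hence $B$ is not differentiable at $w$.

The branch $\psi_1$ maps $\CC$ onto $\CC\cap I_1$.
By \eqref{Seq}, $B(u)-(u-1)^2B(f(u))$ is the restriction to $\CC\cap I_1$ of an analytic function.
So $B$ is not differentiable at any of the infinitely many points $\psi_1^n(w)$.

If the graph were contained in a definable set of dimension at most 1, one of these points would lie outside the finite set in (O4).
Near that point the continuous function $B$ would coincide with one $C^1$ function.
This is a contradiction.
\end{proof}

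\paragraph{Rich orbits}
Put $\rho^{(l)}=g^l\bigl((1+\sqrt5)/2\bigr)$ for $l\ge1$.
These numbers are distinct, because $g$ is injective and strictly decreases the distance to its fixed point $(\sqrt5-1)/2$.
Given $K_\infty>0$, we blow up once more, replacing the coordinate $K$ by
\[ Y=\frac{K_\infty-K-4N\log(2b^2)}{4b^2}. \]
We call an orbit \emph{rich, with limit $K_\infty$,} if it converges to the origin as $\tau\to\infty$ and there is $t_0>0$ with the following property.
For all $t_*\in(0,t_0]$, $u_*\in\CC$ and $l\ge1$, the orbit contains a sequence of points with ordering $(1,2,3)$ along which $\tau\to\infty$ and
\begin{equation}\label{rich}
(t,u,\rho,Y,b)\to\bigl(t_*,u_*,\rho^{(l)},B(u_*),0\bigr).
\end{equation}
Along such a sequence $K\to K_\infty$.

The system \eqref{ode} is homogeneous, so $z\mapsto\lambda z$ maps orbits to orbits for $\lambda>0$.
This map multiplies $a$ and $b$ by $\sqrt\lambda$ and subtracts $\log\lambda$ from each $\ell_m$.
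It sends $t$ to $\sqrt\lambda\,(t-a\log\lambda)$ and $K$ to $\lambda(K-4N\log\lambda)$, and along \eqref{rich} it changes $\rho$ by $O(b^2)$.
It preserves $Y$ if $K_\infty$ is replaced by $\lambda K_\infty$.
Hence
\begin{equation}\label{scale}
\text{if $\gamma$ is rich with limit $K_\infty$, then $\lambda\gamma$ is rich with limit $\lambda K_\infty$.}
\end{equation}

\begin{proposition}\label{prop:dense}
A definable set $A\subset X$ which contains a forward half of a rich orbit has non-empty interior.
\end{proposition}

\begin{proof}
Otherwise $\dim A\le4$.
Let $A'\subset\R^4\times(0,\infty)$ be the image under $(t,u,\rho,Y,b)$ of the set of points of $A$ with ordering $(1,2,3)$.
By (O2), the set $Z=\{\zeta\in\R^4\mid(\zeta,0)\in\overline{A'}\}$ has dimension at most 3.
By (O3) we can choose $t_*\le t_0$, and then $l$, so that
\[ \{(u,Y)\mid(t_*,u,\rho^{(l)},Y)\in Z\} \]
has dimension at most 1.
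By \eqref{rich} this set contains the graph of $B$, contrary to Lemma \ref{lem:B}.
\end{proof}

\begin{lemma}\label{lem:rich}
Every open interval $J\subset(1,\infty)$ contains the first interval of a chain for which all the orbits given by Lemma \ref{lem:shadow} are rich.
\end{lemma}

\begin{proof}
The continued fraction expansion of an irrational point of $J$ gives inverse branches $\phi_0,\dots,\phi_{r-1}\in\{\psi_1,\psi_2\}$ whose composition $\phi_0\circ\dots\circ\phi_{r-1}$ maps $(1,\infty)$ into $J$.
Take compact intervals $I_1=J_r\subset J_{r-1}\subset\dots\subset J_0\subset(1,\infty)$, each in the interior of the next.
Put $\Delta_n=\phi_n\circ\dots\circ\phi_{r-1}(J_n)$ for $n<r$.
For $n\ge r$ put $\Delta_n=I_{\sigma_n}$, where $\sigma_r\sigma_{r+1}\dots$ is an admissible word with $\sigma_r=1$.

By Lemma \ref{lem:bounce}, the block $1$ acts on the ordering as a 3-cycle and the block $21$ as an odd permutation.
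These blocks can be concatenated freely.
So we can choose $\sigma$ such that every finite admissible word occurs infinitely often with each of the six orderings at its beginning.
Let $z_0,z_1,\dots$ be given by Lemma \ref{lem:shadow} for this chain.

Fix $u_*\in\CC$ and $l\ge1$.
For $L=1,2,\dots$ choose an index $n=n(L)\ge2L$ such that
\begin{itemize}
\item $z_n$ has ordering $(1,2,3)$;
\item the symbols just before the index $n$ form the word $1^L\,2\,1^l$;
\item the $L$ symbols starting at $n$ are the first $L$ symbols of the itinerary of $u_*$.
\end{itemize}
Let $L\to\infty$.
The errors in \eqref{step1} are summable, and $g$ is a uniform contraction on each half-line $[c,\infty)$ with $c>0$.
Hence $\rho_n\to\rho^{(l)}$.
The contraction of the inverse branches likewise gives $u_n\to u_*$.
By Lemma \ref{lem:bounce}, $(a_{n+\nu},b_{n+\nu})/b_n\to T^\nu(u_*,1)$ for each fixed $\nu$.

Summing \eqref{step2} gives
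\[ K_\infty-K_n=4\sum_{\nu\ge n}\kappa_\nu\log2\kappa_\nu+\E,\qquad N_n=\sum_{\nu\ge n}\kappa_\nu+\E, \]
with $\E$ referring to $a_n$.
Therefore
\[ Y_n=\sum_{\nu\ge n}\frac{\kappa_\nu}{b_n^2}\log\frac{\kappa_\nu}{b_n^2}+o(1). \]
Since $\kappa_\nu/b_n^2=O(\vartheta^{2(\nu-n)})$, dominated convergence gives $Y_n\to B(u_*)$.

Finally, for $t_*\in(0,1/4]$, replace $z_n$ by the point in the last assertion of Lemma \ref{lem:bounce}.
This makes $t=t_*$ and does not change the other limits.
\end{proof}

\paragraph{An adiabatic invariant}
It remains to find rich orbits inside a given invariant set.
For this we need a bound which is valid however irregular the bounces are.

Let $\Sigma_\Lambda$ be the set of points of $X^+$ with a given value of $\Lambda$.
By \eqref{id2}, the coordinates $(\ell,\xi)$ identify it with an open subset of a product of two planes.
The symplectic form $\sum dp_m\wedge d\ell_m$ restricts to $-\sum d\xi_m\wedge d\ell_m$ on $\Sigma_\Lambda$.
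So, by Lemma \ref{lem:global}, the flow maps $\Sigma_\Lambda$ injectively into every later section and preserves the Lebesgue measure $\mu=d\ell\,d\xi$.

\begin{lemma}\label{lem:adiabatic}
For $\mu$-almost every point of a section $\Sigma_{\Lambda_0}$ there are positive integers $\alpha$ and $G_0$ such that, along its forward orbit,
\begin{equation}\label{Gbound}
\ell_m+\alpha\ge2\quad(m=1,2,3),\qquad G:=\sum_mp_m(\ell_m+\alpha)\le G_0.
\end{equation}
\end{lemma}

\begin{proof}
In this proof the indices are arranged at each point so that $|x_1|\ge|x_2|\ge|x_3|$.

For an integer $n\ge10$ let $\Omega_n=\Sigma_n\cap\{s\le e^{1-n/10}\}$.
On $\Omega_n$, \eqref{id2} and \eqref{Wlow} give $|\xi|^2=O(e^{-n/5})$, $W\le1$ and $|x_1|-|x_2|\le4$.
If $|x_1|\le8$, then $\ell$ lies in a triangle of area $O(n^2)$.
Otherwise $\ell_1<0$ and $0\le\ell_2-\ell_1\le8e^{\ell_1}$, which defines a region of area $O(1)$.
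So $\mu(\Omega_n)=O(n^2e^{-n/5})$.
By the Borel--Cantelli lemma, almost every orbit meets only finitely many $\Omega_n$.
As $se^{\Lambda/3}$ is non-decreasing, such an orbit satisfies
\[ s\ge e^{-\Lambda/10}\qquad\text{for all large }\Lambda. \]
We fix such an orbit.

The largest $p_m$ is at least $2s/3$.
By the last identity in \eqref{id1}, every $p_m$ is at least $-6e^{-2\Lambda/3}/s$.
Hence, for large $\Lambda$,
\[ \frac{d}{d\Lambda}(\ell_{m'}+\ell_{m''})=\frac{p_m}{s}\ge-6e^{-7\Lambda/15}, \]
and all the products $|x_{m'}x_{m''}|$ are bounded.
Since $W\le s^2/3$ is bounded, so is $|x_1|-|x_2|$ by \eqref{Wlow}.
Thus $x$ is bounded, and we can choose $\alpha$ with $|x_m|\le e^{\alpha-2}$.

The function $\varphi(r)=r(\log|r|+1-\alpha)$ is decreasing on $[-e^{\alpha-2},e^{\alpha-2}]$.
From \eqref{id1} and $\sum p_mv_m=2W$ we get
\begin{align*}
\dot G&=2\sum_m(x_m-x_{m'}-x_{m''})\varphi(x_m)\\
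&=2(x_1-x_2)\bigl(\varphi(x_1)-\varphi(x_2)\bigr)+O(|x_3|^{1/2}).
\end{align*}
The first term is not positive, and $|x_3|^{1/2}\le e^{-\Lambda/6}$.
So $dG/d\Lambda\le O(e^{-\Lambda/15})$, and $G$ is bounded above.
\end{proof}

\begin{proposition}\label{prop:thick}
Every definable invariant set $U\subset X$ with non-empty interior contains a rich orbit.
\end{proposition}

\begin{proof}
The interior of $U$ is invariant, so it meets some $\Sigma_{\Lambda_0}$.
By Lemma \ref{lem:adiabatic} there is a set $\Omega\subset U\cap\Sigma_{\Lambda_0}$ with $\mu(\Omega)>0$ on which \eqref{Gbound} holds with the same $\alpha$ and $G_0$.
On $\Sigma_\Lambda$, for large $\Lambda$, we use the rescaled coordinates
\[ q_m=\frac{\ell_m+\alpha}{\Lambda+3\alpha},\qquad y=(\Lambda+3\alpha)\,\xi. \]
Then $\sum q_m=1$, $\sum y_m=0$ and $\mu=dq\,dy$.
We have
\[ G=\tfrac23s(\Lambda+3\alpha)-y\cdot q,\qquad s\ge\sqrt{3/2}\,|\xi|-\sqrt{12}\,e^{-\Lambda/3}. \]
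So, for all large $\Lambda$, the image of $\Omega$ in $\Sigma_\Lambda$ lies in the fixed set
\[ \mathcal D=\bigl\{(q,y)\bigm| q_1,q_2,q_3>0,\ \sqrt{2/3}\,|y|-y\cdot q\le G_0+1\bigr\}. \]
The fibre of $\mathcal D$ over $q$ is an ellipse, whose area is a constant multiple of $(1-|q|^2)^{-3/2}$.
On the closed triangle, $1-|q|^2$ vanishes only at the vertices, and near a vertex it is comparable to the distance from it.
Hence $\mathcal D$ has finite volume.

Let $U_\Lambda\subset\mathcal D$ be the set of coordinates of points of $U\cap\Sigma_\Lambda$ which lie in $\mathcal D$.
This is a definable family, and $\mu(U_\Lambda)\ge\mu(\Omega)$ for large $\Lambda$.
By o-minimality, each point of $\mathcal D$ belongs either to $U_\Lambda$ for all large $\Lambda$, or to $U_\Lambda$ for no large $\Lambda$.
By dominated convergence, the points of the first kind form a set of positive measure.
This set is definable, so it has non-empty interior.
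The value of $\Lambda$ beyond which a point stays in $U_\Lambda$ is a definable function of the point, so by (O4) it is bounded on some ball.
We obtain a closed ball $\mathcal B\subset\mathcal D$, on which $y\ne0$, such that $\mathcal B\subset U_\Lambda$ for all large $\Lambda$.

Take an arc in $\mathcal B$ on which $q$ and $|y|$ are constant and $y$ turns.
It gives an arc in $U\cap\Sigma_\Lambda$.
As $\Lambda\to\infty$, we have uniformly on it $\ell_m\asymp\Lambda$, $W$ is exponentially small, and
\[ (\Lambda+3\alpha)\,v\to v^\infty=y+\frac{|y|}{\sqrt6}(1,1,1),\qquad Q(v^\infty)=0. \]
After shortening the arc, the components of $v^\infty$ are distinct and non-zero.
Then, for a fixed ordering $(i,j,k)$,
\[ (v^\infty_i,v^\infty_j,v^\infty_k)\ \text{is a positive multiple of}\ \bigl(-u^\infty,\ 1+u^\infty,\ u^\infty(1+u^\infty)\bigr) \]
with $u^\infty>1$.
The function $u^\infty$ is not constant, since $y$ turns, and we may assume that it avoids the value 2.

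For large $\Lambda$ the arc therefore consists of $H_0$-entry points, with $H_0$ independent of $\Lambda$ and $a\asymp\Lambda^{-1/2}$.
Also $u\to u^\infty$ uniformly.
Choose a chain by Lemma \ref{lem:rich} with $\Delta_0$ in the interior of the range of $u^\infty$.
For large $\Lambda$, Lemma \ref{lem:shadow} gives a rich orbit through the arc.
This orbit lies in $U$.
\end{proof}

\paragraph{The first assertion}
By (O1) it is enough to show that $U$ and $X\setminus U$ cannot both have non-empty interior.
Suppose that they do, and call the interiors $U_1$ and $U_2$.
Each contains a rich orbit by Proposition \ref{prop:thick}.

The boundary $\partial U$ is definable and invariant and has empty interior.
By Proposition \ref{prop:dense}, no rich orbit meets it.
So by \eqref{scale}, if $z$ lies on a rich orbit, the ray $\{\lambda z\mid\lambda>0\}$ does not meet $\partial U$.
It follows that, for every $K_*>0$, both $U_1$ and $U_2$ contain a rich orbit with limit $K_*$.

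Let $Z\subset\R^4$ be the set of limits of $(t,u,\rho,K)$ along sequences in $\partial U$ with ordering $(1,2,3)$ and $b\to0$.
By (O2), $\dim Z\le3$.
We apply (O3) repeatedly.
First choose $K_*$ so that the corresponding slice of $Z$ has dimension at most 2, and fix two rich orbits $\gamma_1\subset U_1$ and $\gamma_2\subset U_2$ with limit $K_*$.
Then choose a small $t_*$, an integer $l$ and a point $u_*\in\CC$, in this order, so that $(t_*,u_*,\rho^{(l)},K_*)\notin Z$.

For a small box $V$ around this point and a small $b_0$, the set of points with ordering $(1,2,3)$ and $\Phi\in V\times(0,b_0)$ does not meet $\partial U$.
It is connected by \eqref{inverse}.
By \eqref{rich} it meets both $\gamma_1$ and $\gamma_2$.
This is a contradiction.

\paragraph{The second assertion}
Let $F$ be a definable first integral with domain $X_0$.
Proposition \ref{prop:thick}, applied to $X$, gives a rich orbit.
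For some constant $F_0$ this orbit is contained in $\{F=F_0\}\cup(X\setminus X_0)$.
By Proposition \ref{prop:dense}, the interior $O$ of $\{F=F_0\}$ is not empty.

The flow carries a small open subset of $O$ to an open set whose intersection with $X_0$ is dense in it and is contained in $O$.
So $\overline O$ is invariant.
By the first assertion its complement, which is open, is nowhere dense and hence empty.
Thus $O$ is dense, and the proof of Theorem \ref{main} is complete.

\section{APPLICATION}

\paragraph{Algebraic and Meromorphic First Integrals}
The next theorem is an analogue for the Mixmaster universe of Bruns' theorem on the three-body problem.
The conservation law is required only on the constraint surface, and in its first part only near the singularity.

\begin{theorem}\label{th:mero}
Consider type VIII or type IX.
\begin{enumerate}
\item Let $F_1,F_2$ be real- or complex-valued analytic functions on an open ball $\mathcal B\subset\R^6$ centred at the origin.
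Assume that $F_2$ is not identically zero on $X\cap\mathcal B$, and that $F_2\dot F_1=F_1\dot F_2$ there.
Then $F_1/F_2$ is constant on $X\cap\mathcal B$.
\item An algebraic function on the quadric $Q=W$ whose derivative along \eqref{ode} vanishes is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that $X$ is connected.
In type VIII we have $W>0$, and $X$ is a graph over the variables $(x,\xi)$ by \eqref{id2}.
In type IX it consists of two graphs over the set $\{|\xi|^2/2+W\ge0\}$, and they meet where $s=0$.
This set is connected, because one can always increase $|\xi|$.
Since $X$ is a cone, $X\cap\mathcal B$ is connected too.

A forward half of a rich orbit lies in a small compact box around the origin.
On this box the real and imaginary parts of $F_1,F_2$ are definable in the structure of restricted analytic functions.
By analyticity in $\tau$, either $F_2$ or some $F_1-F_0F_2$, with $F_0$ constant, vanishes on the whole half-orbit.
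By Proposition \ref{prop:dense} this function vanishes on an open subset of $X\cap\mathcal B$, and hence on all of it.
The first alternative is excluded, which proves part 1.

The quadric is irreducible and $X$ is Zariski dense in it.
Take the monic minimal polynomial of the algebraic function over the field of rational functions on the quadric, and differentiate the relation along \eqref{ode}.
By minimality, all the coefficients have derivative zero.
They are constant by part 1, and so is the function.
\end{proof}

\paragraph{Analytic Dirac Observables}
In canonical gravity the first integrals on $X$ are called Dirac observables.
The existence part of the next theorem is the familiar use of the mean curvature as a time variable, and we claim no novelty for it.
Together with Theorem \ref{main} it explains how the model can be called both integrable and non-integrable.

\begin{theorem}\label{th:analytic}
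In types VIII and IX there is a real-analytic submersion $\pi$ of $X$ onto a four-dimensional manifold whose fibres are exactly the orbits.
However, no non-constant continuous function of $\pi$ is definable, as a function on $X$, in any o-minimal structure.
\end{theorem}

\begin{proof}
Put $\eta=se^{\Lambda/2}$, which is proportional to the mean curvature.
By \eqref{id2},
\[ \dot\eta=e^{\Lambda/2}\Bigl(\frac{s^2}6+\frac{|\xi|^2}2\Bigr), \]
so $d\eta/d\Lambda\ge\eta/6>0$ on $X^+$.
By Lemma \ref{lem:global}, $\eta\to\infty$ along every forward orbit.

Suppose that $\eta>1$ on a whole backward half-orbit.
Then the same inequality shows that $\Lambda$ is bounded there, and so $s$ lies between two positive constants.
Hence the backward time of existence is finite and $v$ is bounded, which is impossible.

Thus each orbit crosses $\{\eta=1\}$ exactly once, and transversally.
Let $\pi$ send a point to this crossing point.
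The last assertion follows from Theorem \ref{main}.
\end{proof}

\section{COMPARISON WITH EARLIER WORK}

We compare our results with the earlier ones from several points of view.

\paragraph{Energy level}
Only the zero level of the Hamiltonian represents vacuum spacetimes.
The theorems of \cite{MR,MSS,LV} assume that the integrals are conserved on the neighbouring levels as well.
Ours do not.
To our knowledge, even the rational case of Theorem \ref{th:mero} has not appeared in the literature.

\paragraph{Number of integrals}
Differential Galois theory, as used in \cite{MR,MSS}, excludes a complete commuting family.
Theorem \ref{main} excludes a single integral, and also one which exists only on a definable invariant open set.

\paragraph{Class of functions}
The result of \cite{MS} concerns integrals which are analytic at an equilibrium of the reduced system.
We allow poles, logarithms, real powers, essential singularities such as $e^{1/x_1}$, and discontinuities.
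By Theorem \ref{th:analytic}, the class cannot be enlarged to contain all real-analytic functions on $X$.
We do not treat multivalued transcendental integrals, or functions such as $\sin(1/x_1)$ which lie in no o-minimal structure.

\paragraph{Proof methods}
Blowing up the cosmological singularity goes back to Bogoyavlensky and Novikov \cite{Bogoyavlensky}.
Shibayama \cite{Shibayama} excluded real-meromorphic integrals of homogeneous potentials by showing that a level set leaves too large a trace, namely a spiral, on the boundary of McGehee's blow-up.
Proposition \ref{prop:dense} uses this device, with the graph of $B$ in place of the spiral.

The bounce law is that of \cite{BKL,Misner1}, with the logarithmic time delay retained.
Solutions following prescribed Kasner itineraries were constructed in \cite{Beguin,LHWG,RT,BD}.
Lemmas \ref{lem:bounce} and \ref{lem:shadow} are an elementary version of such results, proved here because we need the error in $K$.
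The quantity $G$ is a form of Misner's adiabatic invariant \cite{Misner2}, and the finite volume of $\mathcal D$ is the finite area of the hyperbolic billiard table of Chitre and Misner.
Phase volume was used to control almost all Bianchi solutions by Brehm \cite{Brehm}.

The chaos of the Kasner map is not by itself enough for our proof, since $K$ is conserved in the limit.
Asymptotic constants of motion of this kind are discussed in \cite{DB}.
The obstruction appears in the correction $B$ to $K$.
This is a sum over the Euclidean algorithm, similar to the Brjuno function \cite{MMY}, and it fails to be smooth because of the non-zero number computed in Lemma \ref{lem:B}.

\end{document}
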